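\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title{A Direct Proof that the Supremal Attack with Bounded Sensor Reading Alterations Is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An attacker who rewrites sensor readings can make a correct supervisor damage its own plant. Su showed that, for a finite-state plant and supervisor, the supremal attack with bounded sensor reading alterations (ABSRA) exists and is computable. His proof iterates the computation of supremal controllable and normal sublanguages. We give a short proof that uses only the subset construction: a single deletion rule on state estimates yields existence, regularity and an algorithm together. We also observe that the formulas displayed in the original definition describe a different class of attacks from the one that the original procedure synthesizes. A separate grafting argument shows that this class also has a computable supremal element.
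\end{abstract}

\section{Introduction}

The supervisor of a cyber-physical system knows its plant only through a communication channel. Whoever controls that channel can report events that did not occur and hide events that did. A designer therefore wants to know every way in which such an intruder could cause damage without being noticed.

Su \cite{Su} posed this question for discrete-event systems, with an attacker who replaces each observed event by a string of bounded length. His main result, Theorem 2 of \cite{Su}, is that the supremal ABSRA exists and can be synthesized. The argument has four parts: closure of attacks under union, an iteration that calls supremal normal sublanguage synthesis in every round, a termination lemma, and a lemma identifying the closed loop of the resulting attack.

In this paper we replace these parts by one observation. A state estimate visited by some attack passes two elementary graph tests, and any set of estimates that pass the tests is itself an attack. Deleting the estimates that fail therefore gives the supremal attack (Theorem \ref{main}). No result of supervisory control theory is used.

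One point of formulation needs care. The procedure and the proof in \cite{Su} impose damage infliction and normality on runs, which record both the true and the reported events. The displayed definition imposes them on the true events only. The two forms differ, and in the second the output of that procedure need not be supremal. Theorem \ref{main} treats the first form. Theorem \ref{input} proves existence and computability for the second, so the result holds under either reading.

Later work on related attack models has followed two routes. Lin and Su \cite{LS} and Tai et al.\ \cite{TLZS} encode the attacker as a supervisor of an enlarged plant and then invoke partial-observation synthesis. Meira-G\'oes et al.\ \cite{MKKL} use a game graph whose nodes pair a plant estimate with a supervisor state, as our estimates do. They require damage to be reachable along some run, rather than from every run. Our deletion technique is not new in itself. Refining an automaton by its observer in order to compute normal sublanguages goes back to Cho and Marcus \cite{CM}; see also \cite{MBYLL}. The same pruning of estimates underlies almost-sure reachability in partially observable Markov decision processes \cite{BBG,CCT}. Our point is that it proves Su's theorem with no encoding and no synthesis subroutine. The proof of Theorem \ref{input} combines the familiar device of grafting subtrees with the Myhill--Nerode theorem \cite{HU}. To our knowledge that case has not been proved before.

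Section II formulates the problem and Section III solves it for runs. Section IV treats the displayed formulas, and Section V concludes. A small tank example illustrates both results.

\section{The ABSRA problem}

\subsection{Preliminaries on plants and supervisors}

For a language $K$, let $\overline K$ be its prefix closure and let $K/\mu:=\{\nu\mid\mu\nu\in K\}$. Automata are finite and deterministic, with partial transition maps. We write $L(\cdot)$ for the generated language and $En(\cdot)$ for the set of events defined at a state.

The alphabet $\Sigma=\Sigma_o\,\dot\cup\,\Sigma_{uo}$ consists of observable and unobservable events, and $P:\Sigma^*\to\Sigma_o^*$ erases the latter. The plant $G=(X,\Sigma,\xi,x_0)$ has a set of \emph{bad} states, and $L_b$ is the set of strings leading to them. The supervisor $S=(Z,\Sigma,\delta,z_0)$ enables the events $En_S(z)$ at state $z$.

As in \cite{Su}, strings of $L(S)$ with the same projection enable the same events. By induction they have the same continuations. After minimizing $S$, we may thus assume that its unobservable transitions are self-loops.

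\subsection{A model of sensor attacks}

Fix a bound $n$ and a set $\Lambda$ of permitted \emph{moves}. An observable move is a pair $(\sigma,u)$ with $\sigma\in\Sigma_o$, $u\in\Sigma_o^*$ and $|u|\le n$: the event $\sigma$ occurs and $u$ is reported. Any set of such pairs may be permitted. In particular, a protected event is one that appears only as $(\sigma,\sigma)$. The set $\Lambda$ also contains the unobservable move $(\sigma,\epsilon)$ for every $\sigma\in\Sigma_{uo}$.

For $\mu\in\Lambda^*$, let $\psi(\mu)$ and $\theta(\mu)$ concatenate the first and the second components, and let $\pi(\mu)$ erase the unobservable moves. Note that $P\psi=\psi\pi$.

An \emph{attack} $A$ is an automaton over $\Lambda$, that is, a transducer, with every unobservable move self-looped at every state. In the closed loop $G\times(A\circ S)$ of \cite{Su}, the plant reads the first components and the supervisor reads the second. An unobservable event can occur only if $S$ enables it, and a report that $S$ cannot read leads to a dump state. Let $K_A$ be the language of this closed loop. It is the language of the canonical form of $A$ in \cite{Su}, and attacks are ordered by inclusion of these languages.

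Define an automaton $H$ over $\Lambda$ with states $X\times Z$ and initial state $(x_0,z_0)$. Put $\Gamma(x,z):=En_G(x)\cap En_S(z)$, and give $H$ the transition
\[
(x,z)\xrightarrow{(\sigma,u)}(\xi(x,\sigma),\delta(z,u))
\quad\text{whenever }\sigma\in\Gamma(x,z)\text{ and }\delta(z,u)\text{ is defined.}
\]
A \emph{run} is a string $\mu\in L(H)$, and $h(\mu)$ is the state it reaches. The run is \emph{damaging} if $\psi(\mu)\in L_b$.

\subsection{Two forms of the ABSRA model}

The four properties listed in \cite{Su} are covertness, damage infliction, normality and non-interference with event enablement. With $K=K_A$, they read
\begin{align}
&\theta(L(A))\subseteq L(S),\label{p1}\\
&\psi(K)=\overline{\psi(K)\cap L_b},\label{p2}\\
&P^{-1}P(\psi(K))\cap L(G)=\psi(K),\label{p3}\\
&\{\sigma\mid(\exists u)\ \mu(\sigma,u)\in K\}=\Gamma(h(\mu))\quad\text{for all }\mu\in K.\label{p4}
\end{align}
We state (\ref{p4}) as the text of \cite{Su} explains it. The printed formula differs slightly, and Section IV ends by showing that both our theorems cover it as well.

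Consider the following conditions on a prefix-closed language $K\subseteq L(H)$.
\begin{itemize}
\item[(N)] If $\mu\in K$, $\mu'\in L(H)$ and $\pi(\mu')=\pi(\mu)$, then $\mu'\in K$.
\item[(E)] If $\mu\in K$ and $\sigma\in\Gamma(h(\mu))$, then $\mu(\sigma,u)\in K$ for some $u$.
\item[(D)] Every $\mu\in K$ is a prefix of a damaging run in $K$.
\end{itemize}

\begin{proposition}\label{model}
The languages $K_A$ of the attacks satisfying (\ref{p1}) and (\ref{p4}) are exactly the nonempty, regular, prefix-closed subsets of $L(H)$ satisfying (N) and (E).
\end{proposition}

\noindent Proof: Under (\ref{p1}) and (\ref{p4}), the closed loop never enters the dump state or executes a disabled event, so $K_A=L(A)\cap L(H)$. Then (\ref{p4}) is (E), and the self-loops give (N).

Conversely, given $K$, add the unobservable self-loops to an automaton for $\pi(K)$. The resulting attack $A$ has $\theta(L(A))=\theta(K)\subseteq L(S)$. The state of $S$ depends only on the observable moves. Hence each observable event in a string of $L(A)$ is enabled by $S$ when it occurs, as it is in the corresponding run of $K$. So $K_A=L(A)\cap L(H)$, which equals $K$ by (N), and (E) gives (\ref{p4}).\hfill$\blacksquare$

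\begin{definition}
A prefix-closed $K\subseteq L(H)$ satisfying (N) and (E) is an \emph{attack language in run form} if it satisfies (D), and \emph{in input form} if it satisfies (\ref{p2}) and (\ref{p3}). An \emph{ABSRA} of either form is an attack $A$ satisfying (\ref{p1}) and (\ref{p4}) for which $K_A$ is an attack language of that form.
\end{definition}

The input form is the displayed definition in \cite{Su}. The run form is what Procedure 1 of that paper synthesizes. There (D) replaces (\ref{p2}), in agreement with the accompanying text, and normality \cite{LW} is imposed on strings of moves, which is (N).

\begin{problem}
Show that there is a largest attack language and that it is regular, and compute it.
\end{problem}

By Proposition \ref{model}, a nonempty answer yields the supremal ABSRA, and an empty answer means that no ABSRA exists.

\section{Synthesis of the supremal ABSRA}

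The \emph{estimate} of a run $\mu$ is
\[
e(\mu):=\{h(\mu')\mid\mu'\in L(H),\ \pi(\mu')=\pi(\mu)\}.
\]
An unobservable move leaves the estimate unchanged. An observable move $\lambda$ replaces it by the set of states reachable from it by $\lambda$ followed by unobservable moves. Hence $f(\mu):=(h(\mu),e(\mu))$ is the state reached by $\mu$ in a finite automaton $\hat H$ with $L(\hat H)=L(H)$, obtained by the subset construction.

Let $Q$ be the set of estimates. All states in one estimate have the same supervisor component, so $|Q|\le|Z|\,2^{|X|}$. The definition of $e$ gives the following fact.
\begin{itemize}
\item[($*$)] If $K$ satisfies (N), $\mu\in K$ and $p\in e(\mu)$, then some $\mu'\in K$ has $\pi(\mu')=\pi(\mu)$ and $f(\mu')=(p,e(\mu))$.
\end{itemize}

For $W\subseteq Q$, let $\hat H_W$ be the restriction of $\hat H$ to the states $(p,q)$ with $q\in W$. Its language $K(W)$ consists of the runs all of whose prefixes have estimates in $W$.

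\medskip
\noindent\textbf{Procedure A: (Deletion of estimates)}
\begin{enumerate}
\item Construct $\hat H$ and set $W:=Q$.
\item While there are $q\in W$ and $p\in q$ for which one of the following tests fails in $\hat H_W$, delete $q$ from $W$.
\begin{itemize}
\item[(T1)] For each $\sigma\in\Gamma(p)$, some move $(\sigma,u)$ is defined at $(p,q)$.
\item[(T2)] Some path, possibly empty, leads from $(p,q)$ to a state whose plant component is bad.
\end{itemize}
\item Output $\hat H_W$.
\end{enumerate}

\begin{theorem}\label{main}
Procedure A stops after at most $|Q|$ deletions, and its output generates the largest attack language in run form.
\end{theorem}

\noindent Proof: Each step shrinks $W$, which gives the bound.

(a) \emph{The output is an attack language.} The language $K(W)$ is prefix-closed. It satisfies (N) because the estimates along a run $\mu$ depend only on $\pi(\mu)$. Each of its runs ends at a state $(p,q)$ that passes (T1) and (T2), which gives (E) and (D).

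(b) \emph{Every attack language $K$ is contained in the output.} Initially $K\subseteq K(W)$. Suppose that this holds before some deletion, and take $\mu\in K$, $q=e(\mu)$ and $p\in q$. By ($*$), some $\mu'\in K$ ends at $(p,q)$. The extensions of $\mu'$ supplied by (E) and (D) lie in $K\subseteq K(W)$, so $(p,q)$ passes both tests. Thus no estimate of a run of $K$ is deleted, and $K\subseteq K(W)$ still holds afterwards.\hfill$\blacksquare$

\medskip
This completes the proof of Su's theorem in run form. Each deletion costs one search of $\hat H_W$, so the running time is polynomial in $2^{|X|}$, $|Z|$ and $|\Lambda|$. If all events are observable, estimates are singletons and $|X|$ replaces $2^{|X|}$.

Although it is not needed above, we can also recover the correctness of Su's own iteration. Let $\mathcal E_0$ be the set of damaging runs, and let $K_k$ be the largest subset of $\mathcal E_{k-1}$ whose closure satisfies (N). If $\overline{K_k}$ satisfies (E), output it. Otherwise let $\mathcal E_k$ consist of the strings of $K_k$ having no prefix at which $\overline{K_k}$ violates (E). This is Procedure 1 of \cite{Su}, run on $H$, with its step 4(b) corrected to test (\ref{p4}) at all prefixes.

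\begin{corollary}
This iteration terminates with the language of Theorem \ref{main}.
\end{corollary}

\noindent Proof: For $W\subseteq Q$, let $W^\circ$ be the result of deleting from $W$ by (T2) alone. The proof of Theorem \ref{main}, with (E) and (T1) omitted, shows that $K(W^\circ)$ is the largest prefix-closed subset of $K(W)$ satisfying (N) and (D). So $\overline{K_1}=K(Q^\circ)$.

Suppose that $\overline{K_k}=K(W)$, and let $V$ be the set of estimates in $W$ that pass (T1) at all their states. By ($*$), a prefix-closed subset of $K(W)$ satisfying (N) avoids the runs at which $K(W)$ violates (E) exactly when it lies in $K(V)$. Hence $\overline{K_{k+1}}=K(V^\circ)$. The iteration thus performs deletions allowed by Procedure A, at least one in each round before the last, and so terminates. Its output is an attack language, and by part (b) it contains every other.\hfill$\blacksquare$

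\medskip
As an example, consider a tank with two observable events, a high-level reading $a$ and a pump stroke $b$. The plant and the supervisor have the transitions
\begin{align*}
G&:\quad x_0\xrightarrow{b}x_0,\quad x_0\xrightarrow{a}x_1,\quad x_1\xrightarrow{a}x_1,\quad x_1\xrightarrow{b}x_2,\quad x_2\xrightarrow{a,b}x_2,\\
S&:\quad z_0\xrightarrow{b}z_0,\quad z_0\xrightarrow{a}z_1,\quad z_1\xrightarrow{a}z_1.
\end{align*}
The overflow state $x_2$ is bad, and $S$ avoids it by stopping the pump after a high reading. Let $\Lambda=\{(a,a),(a,\epsilon),(b,b)\}$. Of the five reachable states of $H$, only $(x_1,z_1)$ is deleted, by (T2). The supremal ABSRA thus hides every high reading until the tank overflows, and is unrestricted afterwards. If $a$ is protected, (T2) deletes everything and there is no ABSRA.

\section{Synthesis of the supremal ABSRA in input form}

In the tank example, the whole of $L(H)$ is an attack language in input form. Conditions (N), (E) and (\ref{p3}) are immediate. By hiding every $a$, the attacker can produce any string of plant events, so $\psi(L(H))=\{a,b\}^*$. Appending $ab$ to any such string leads to $x_2$, which gives (\ref{p2}).

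However, the run $(a,a)$ is not a prefix of a damaging run, so Procedure 1 of \cite{Su} discards it. That procedure therefore does not compute the supremal attack in input form. Such an attack can nevertheless be computed.

\begin{theorem}\label{input}
There is a largest attack language in input form. It is regular and computable.
\end{theorem}

\noindent Proof: (a) \emph{Existence.} Each of (N), (E), (\ref{p2}) and (\ref{p3}) says that every run in the language has certain witnesses in the language. So the union $K$ of all attack languages in input form is again one.

(b) \emph{Regularity.} For $s\in\psi(K)$ and $w\in P\psi(K)$, put
\[
R(s):=\{f(\mu)\mid\mu\in K,\ \psi(\mu)=s\},\qquad
C(w):=\{R(s)\mid s\in\psi(K),\ P(s)=w\}.
\]
We claim that, for $\mu\in K$, the residual $K/\mu$ depends only on $f(\mu)$ and $C(P\psi(\mu))$.

Fix $w,w'$ with $C(w)=C(w')$. Write $\alpha\sim\alpha'$ if $\alpha,\alpha'\in K$, $P\psi(\alpha)=w$, $P\psi(\alpha')=w'$ and $f(\alpha)=f(\alpha')$. Graft the continuations of $\alpha'$ onto $\alpha$:
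\[
K':=K\cup\{\alpha\nu\mid\alpha\sim\alpha'\text{ and }\alpha'\nu\in K\text{ for some }\alpha'\}.
\]
It suffices to show that $K'$ is an attack language in input form. Then $K'=K$, so $K/\alpha'\subseteq K/\alpha$ whenever $\alpha\sim\alpha'$, and exchanging $w$ and $w'$ gives equality.

The language $K'$ is prefix-closed, and the runs of $K$ already have their witnesses. So consider $\alpha\nu$ with $\alpha\sim\alpha'$ and $\alpha'\nu\in K$. It is a run ending at $h(\alpha'\nu)$, and it inherits the extensions of $\alpha'\nu$. This gives (E).

For (N), take a run with the same image under $\pi$ as $\alpha\nu$. Write it as $\beta\rho$ with $\pi(\beta)=\pi(\alpha)$ and $\pi(\rho)=\pi(\nu)$. Then $\beta\in K$ and $h(\beta)\in e(\alpha)=e(\alpha')$. By ($*$), there is $\beta'\sim$-related to $\beta$, that is, $\beta\sim\beta'$, with $\pi(\beta')=\pi(\alpha')$. The run $\beta'\rho$ has the same image under $\pi$ as $\alpha'\nu$, so it lies in $K$. Hence $\beta\rho\in K'$.

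For (\ref{p2}) and (\ref{p3}), take any $y\in L(G)$ with $P(y)=P\psi(\alpha\nu)$. Both follow once we extend $y$ to a string in $\psi(K')\cap L_b$. Write $y=sr$ with $P(s)=w$. By (\ref{p3}), $s\in\psi(K)$, so some $s'\in\psi(K)$ has $P(s')=w'$ and $R(s')=R(s)$. Every element of $R(s)$ has plant component $\xi(x_0,s)$, so $s$ and $s'$ lead $G$ to the same state. Thus $s'r\in L(G)$, and $P(s'r)=P\psi(\alpha'\nu)$. By (\ref{p3}) and (\ref{p2}) for $K$, there is $\beta'\rho\in K$ with $\psi(\beta')=s'$, $\psi(\rho)=rt$ and $s'rt\in L_b$ for some $t$. Since $f(\beta')\in R(s)$, there is $\beta\sim\beta'$ with $\psi(\beta)=s$. Then $\beta\rho\in K'$ and $\psi(\beta\rho)=yt\in L_b$. The claim follows.

If $\hat H$ has $m$ states, $K$ therefore has at most $N:=m\,2^{2^m}$ nonempty residuals. Unless $K$ is empty, they are the states of an automaton generating $K$.

(c) \emph{Computation.} It is decidable whether a given automaton generates an attack language in input form. Condition (E) is read off its product with $H$, and the other conditions are inclusions between effectively regular languages. Test all automata over $\Lambda$ with at most $N$ states. The union of the languages that pass is $K$.\hfill$\blacksquare$

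\medskip
We close with the printed version of (\ref{p4}). It has $En_S(z)$ on the right, and on the left it uses the one-state transducer of all permitted moves in place of $A$. Taken literally, it confines the runs of $K$ to a fixed set of states of $H$. To cover this reading, replace (E) and (T1) by membership in that set. If only the left side is corrected, replace $\Gamma(x,z)$ by $En_S(z)$ in (E) and (T1). In both cases the proofs of Theorems \ref{main} and \ref{input} go through with this substitution.

\section{Conclusions}

The supremal ABSRA is what remains of the observer after deleting every estimate at which the attacker may be unable to answer an enabled event or to reach damage. This proves Su's theorem without supremal sublanguage synthesis, and shows that his iteration is one order of performing the deletions. Under the displayed definition the supremal attack can be different, but it is still regular and computable. Our algorithm for that form is an exhaustive search, and we do not know its true complexity. We have not revisited the robust supervisor synthesis that \cite{Su} builds on its main theorem.

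\end{document}
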